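\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,array}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Po}{\mathcal{P}}
\DeclareMathOperator{\ehr}{\mathsf{ehr}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tail}{tail}
\newcommand{\defterm}[1]{\emph{\textbf{#1}}}

\title{Unimodality of Ehrhart $h^*$-Vectors for Matroids of Small Rank Through Schur Expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Loera, Haws, and K\"oppe (2009) conjectured that the $h^*$-vector of every matroid polytope is unimodal.
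We prove that in each rank their conjecture has at most finitely many loopless exceptions.
More precisely, it holds for every loopless matroid whose number of elements exceeds a fixed polynomial in its rank, with no assumption on connectivity, representability, or the lattice of flats.
We also show that these $h^*$-vectors are strictly log-concave away from their two ends.
The proofs rest on two expansions with nonnegative coefficients in hook-content polynomials, one for the Ehrhart polynomial and one for the interior Ehrhart polynomial.
Together they allow us to compare the $h^*$-polynomial with a single multiset Eulerian polynomial.
\end{abstract}

\maketitle

\section{Introduction}

Counting lattice points in the polytope of a matroid gives an invariant that is easy to define, but whose shape has been hard to predict.
This paper concerns the unimodality conjecture for that invariant, which we prove for all matroids that are large compared with their rank.

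Let $M$ be a matroid of rank $r$ on $[n]$.
Its \defterm{matroid polytope} $\Po_M\subset\R^n$ is the convex hull of the indicator vectors of its bases.
For a lattice polytope $P$ of dimension $d$, the number $\ehr_P(t)$ of lattice points in $tP$ is the \defterm{Ehrhart polynomial} of $P$.
The \defterm{$h^*$-polynomial} is defined by
\[
\sum_{t\geq0}\ehr_P(t)z^t=\frac{h^*_P(z)}{(1-z)^{d+1}},
\]
and its coefficients form the \defterm{$h^*$-vector}.
They are nonnegative, and by Stanley's monotonicity theorem \cite{Stanley} they can only increase when $P$ is replaced by a lattice polytope containing it, of any dimension.
We write $\ehr_M$ and $h^*_M$ when $P=\Po_M$.

De Loera, Haws, and K\"oppe \cite{DHK} made two conjectures about these polynomials.
The first, that $\ehr_M$ has positive coefficients, was refuted by Ferroni \cite{Ferroni}.
It does hold for panhandle matroids, by Deligeorgaki, McGinnis, and Vindas-Mel\'endez \cite{DMV}, and more generally for lattice path matroids \cite{FMP} and positroids \cite{LiShao}.
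The second conjecture is our subject.

\begin{conjecture}[Conjecture 2 in \cite{DHK}]\label{conj:main}
The $h^*$-vector of every matroid polytope is unimodal.
\end{conjecture}

Earlier work treats matroids of rank two \cite{FJS,Fu}, certain lattice path matroids \cite{KMR}, and wheels and whirls \cite{CaoFu}.
For an arbitrary matroid, the regular unimodular triangulation of Backman and Liu \cite{BL} and a theorem of Athanasiadis \cite{Athanasiadis} show that the $h^*$-vector decreases from index $\lfloor(d+1)/2\rfloor$ onward.
That says nothing about the peak, which can lie far to the left of $d/2$.
Our main result is the following.

\begin{theorem}\label{thm:main}
There is an absolute constant $C_0$ such that every loopless matroid of rank $r\geq1$ on $n\geq(2r)^{C_0}$ elements has a unimodal $h^*$-vector.
\end{theorem}

\noindent Neither deleting loops nor dualizing changes $h^*_M$.
Hence, in each rank and in each corank, at most finitely many $h^*$-vectors violate Conjecture \ref{conj:main}.
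To our knowledge this was not known in any rank $r\geq3$.
On most of the $h^*$-vector we obtain a stronger inequality.

\begin{theorem}\label{thm:logconcave}
For every $\gamma>0$ there is a constant $C_\gamma$ with the following property.
Let $M$ be a loopless matroid of rank $r\geq1$ on $n\geq(2r)^{C_\gamma}$ elements, and let $h^*_M(z)=h_0+\dots+h_sz^s$ with $h_s\neq0$. Then
\[
h_k^2>h_{k-1}h_{k+1}\qquad\text{whenever } n^\gamma\leq k\leq s-n^\gamma.
\]
\end{theorem}

We do not settle Conjecture \ref{conj:main} in full.
Our arguments do not reach the finitely many small matroids of each rank, and in particular they do not apply when the rank and corank are both comparable to $n$.

The proofs begin with the tautological classes of Berget, Eur, Spink, and Tseng \cite{BEST} and with the recent theorem of Larson and Stapledon \cite{LS}, conjectured by Berget and Fink \cite{BF}, that the Schur coefficients of a matroid are nonnegative.
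From these we derive two expansions of $h^*_M(z)$ into real-rooted terms.
The terms of the first are positive for $0<z<1$, and those of the second are positive for $z>1$.
A sum of real-rooted polynomials need not be unimodal.
We show, however, that each term is either negligible or a slowly varying multiple of one fixed multiset Eulerian polynomial.
Log-concavity then follows from a Fourier argument in the tradition of Harper \cite{Harper} and of Odlyzko and Richmond \cite{OR}.

Here is an outline of the remaining sections.
\begin{itemize}
\item Section \ref{sec:expansions} establishes the two expansions, which are valid for all loopless matroids.
\item Section \ref{sec:comparison} compares the real-rooted polynomials that appear in them.
\item Section \ref{sec:middle} proves Theorem \ref{thm:logconcave}.
\item Section \ref{sec:ends} treats the two ends of the $h^*$-vector and proves Theorem \ref{thm:main}.
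\end{itemize}

\section{Toward unimodality: Two positive expansions}\label{sec:expansions}

From now on $M$ is a loopless matroid of rank $r$ on $[n]$.
The letters $c$ and $C$ denote small and large positive absolute constants, which may change from line to line.
Table \ref{table} collects the recurring notation.

\begin{table}[!ht]
\centering
\caption{Notation}\label{table}
\begin{tabular}{|m{7em}|m{31em}|}
\hline
\textbf{Symbol} & \textbf{Meaning}\\ \hline
$d$, $h(z)$, $s$ & the dimension of $\Po_M$, its $h^*$-polynomial, and the degree of $h$\\ \hline
$\ehr^\circ_M(t)$ & the number of lattice points in the relative interior of $t\Po_M$\\ \hline
$\lambda'$, $\trianglerighteq$ & the conjugate of a partition $\lambda$, and the dominance order\\ \hline
$\lambda^+$ & the partition of $d$ obtained by adding $d-|\lambda|$ to the first part of $\lambda$\\ \hline
$\tail(\lambda)$ & the number $|\lambda|-\lambda_1$\\ \hline
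$s_\lambda(1^t)$ & the hook-content polynomial $\prod_{(i,j)\in\lambda}(t+j-i)/\mathrm{hook}(i,j)$\\ \hline
$W_p(z)$ & the polynomial $(1-z)^{\deg p+1}\sum_{t\geq0}p(t)z^t$\\ \hline
$A_\lambda$, $N_\lambda$ & $W_p$ for $p=s_\lambda(1^t)$ and for $p=\prod_i\binom{t+\lambda_i}{\lambda_i}$, respectively\\ \hline
\end{tabular}
\end{table}

\subsection{Lattice points as intersection numbers}

An integer-valued submodular function $f$ on a finite set $E$, with $f(\varnothing)=0$, defines the \defterm{generalized permutohedron}
\[
Q=\{y\in\R^E:\ y(S)\leq f(S)\text{ for all }S\subseteq E,\ y(E)=f(E)\}.
\]
Each linear order $\sigma$ of $E$ selects a vertex $q_\sigma$ of $Q$ by the greedy algorithm.
We write $\Delta_E$ for the standard simplex.

A class in the Chow ring of the permutohedral variety $X_E$ is represented by polynomials $\varphi_\sigma$ in variables $(w_i)_{i\in E}$ that glue to a continuous function, where $\varphi_\sigma$ is used on the cone $w_{\sigma_1}\geq w_{\sigma_2}\geq\cdots$.
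The degree $\int\varphi$ is obtained by applying
\[
\varphi\longmapsto\sum_\sigma\frac{\varphi_\sigma}{\prod_k(w_{\sigma_k}-w_{\sigma_{k+1}})}
\]
to the homogeneous part of degree $|E|-1$; see \cite[Section 2]{BEST}.
Put $\omega_Q=\langle q_\sigma,w\rangle$ and $\alpha=\omega_{\Delta_E}=w_{\sigma_1}$. Then
\begin{equation}\label{eq:closed}
|Q\cap\Z^E|=\int\frac1{1-\alpha}\prod_i(1-w_i)^{-q_{\sigma,i}}.
\end{equation}
This is a case of \cite[Theorem D]{BEST}. It also results from substituting $T_i=(1-w_i)^{-1}$ in Brion's formula.
Apply \eqref{eq:closed} to the dilates of $Q+\Delta_E$, which has dimension $|E|-1$ and greedy vertices $q_\sigma+e_{\sigma_1}$.
Ehrhart--Macdonald reciprocity gives
\begin{equation}\label{eq:open}
|(Q+\Delta_E)^\circ\cap\Z^E|=\int\zeta_Q,\qquad\text{where }\zeta_Q=\prod_i(1+w_i)^{q_{\sigma,i}}.
\end{equation}

For a matroid on $E$, let $x=(w_i)_{i\in B_\sigma}$, where $B_\sigma$ is the greedy basis.
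These are the Chern roots of the dual tautological subbundle of \cite{BEST}, and every symmetric polynomial in $x$ is a Chow class.
We use the following two results.

\begin{theorem}\label{thm:inputs}
For every matroid on $E$, the following hold.
\begin{enumerate}
\item \textup{(Larson--Stapledon \cite{LS})} We have $\int s_\lambda(x)\geq0$ for every partition $\lambda$ of $|E|-1$.
\item \textup{(\cite[Section 9]{BEST})} The polynomial $\int\prod_{j=1}^N\prod_i(1+x_iy_j)$ in $y_1,\dots,y_N$ is denormalized Lorentzian. In particular, its support is M-convex, that is, it is the set of lattice points of a generalized permutohedron.
\end{enumerate}
\end{theorem}

Call a class on a smooth projective toric variety \defterm{nonnegative} if it has nonnegative degree on every torus-invariant subvariety.
Products of nonnegative classes are nonnegative by the fan displacement rule \cite{FS}.
Each $\omega_Q$ is nonnegative. If a translate of $Q$ lies in $Q'$, then $\omega_{Q'}-\omega_Q$ is an effective invariant divisor class.
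Replacing one factor at a time, we obtain
\begin{equation}\label{eq:monotone}
\int\varphi\,\omega_Q^j\leq\int\varphi\,\omega_{Q'}^j\qquad\text{for every nonnegative class }\varphi.
\end{equation}

The invariant subvarieties of $X_E$ are the products $\prod_iX_{S_i\setminus S_{i-1}}$ indexed by chains of subsets of $E$.
On such a subvariety, greedy vertices are concatenations of greedy vertices of minors.
Therefore $\zeta_Q$ is nonnegative by \eqref{eq:open}.
Likewise, every $s_\lambda(x)$ is nonnegative, by Theorem \ref{thm:inputs}(1) and the Littlewood--Richardson rule.

\subsection{The expansions}

The next lemma puts the interior of $t\Po_M$ in the form required by \eqref{eq:open}.

\begin{lemma}\label{lem:Dilworth}
Let $L$ be a connected loopless matroid on $E$ of rank at most $r$.
There is a generalized permutohedron $Q\subset\R_{\geq0}^E$ such that $Q+\Delta_E\subseteq r\Po_L$ and such that, for every integer $t\geq r$, the polytopes $t\Po_L$ and $(t-r)\Po_L+Q+\Delta_E$ have the same interior lattice points.
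\end{lemma}

\begin{proof}
Let $\kappa(S)$ be the number of connected components of $L|S$, and set $f(S)=r\rk(S)-\kappa(S)$.
Partition a nonempty set $S$ into $p$ nonempty parts $S_i$, and let $\delta=\sum_i\rk(S_i)-\rk(S)$. Then
\[
\sum_i(r\rk(S_i)-1)=r\rk(S)+r\delta-p.
\]
If $\delta=0$, then $p\leq\kappa(S)$, and equality is attainable.
If $\delta\geq1$, then $p\leq r+\delta$, so $r\delta-p\geq-1\geq-\kappa(S)$.
The minimum over all partitions is thus $f(S)$.
In other words, $f$ is the Dilworth truncation of $r\rk-1$, and so it is submodular \cite[Chapter 48]{Schrijver}.
Let $Q$ be its polytope.

Adding an element to $S$ either increases both $\rk$ and $\kappa$ by one, or preserves $\rk$ without increasing $\kappa$.
Hence $f$ is nondecreasing and $Q\subset\R^E_{\geq0}$.
The inclusion $Q+\Delta_E\subseteq r\Po_L$ holds because $\kappa(S)\geq1=\kappa(E)$ for nonempty $S$.

A lattice point $y$ with $y(E)=t\rk(E)$ is interior to $t\Po_L$ exactly when $y(S)\leq t\rk(S)-1$ for all nonempty proper $S$.
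Summing over the components of $S$ shows that this system is equivalent to the system $y(S)\leq t\rk(S)-\kappa(S)$.
The latter describes the interior lattice points of the second polytope.
\end{proof}

\begin{proposition}\label{prop:expansions}
There are nonnegative integers $a_\lambda$ and $b_\lambda$, indexed by partitions with at most $r$ parts and $|\lambda|\leq d$, such that
\begin{equation}\label{eq:expansions}
\ehr_M(t)=\sum_\lambda a_\lambda s_\lambda(1^t),\qquad
\ehr^\circ_M(t)=\sum_\lambda b_\lambda s_{\lambda'}(1^{t-r})\quad(t\geq r).
\end{equation}
They have the following properties.
\begin{enumerate}
\item If $|\lambda|=d$, then $a_\lambda=b_\lambda$. If $|\lambda|<d-r^2$, then $b_\lambda=0$.
\item We have $\sum_\lambda a_\lambda\leq n^{r^2}$ and $b_\lambda\leq n^{4r^2}a_\lambda$.
\item There is a partition $\pi$ of $d$ with $a_\pi\geq1$ such that $\lambda^+\trianglerighteq\pi$ whenever $a_\lambda\neq0$.
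\item We have $\ehr_M^\circ(t)\leq\sum_{|\lambda|=d}a_\lambda s_{\lambda'}(1^t)$ for all integers $t\geq1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $E_1,\dots,E_\kappa$ be the components of $M$.
We work on the $d$-dimensional variety $\prod_lX_{E_l}$, with its classes $\alpha_1,\dots,\alpha_\kappa$.
Let $Q$ be the product of the polytopes that Lemma \ref{lem:Dilworth} assigns to the components, and define
\[
a_\lambda=\int s_\lambda(x)\prod_l\frac1{1-\alpha_l},\qquad b_\lambda=\int s_\lambda(x)\,\zeta_Q.
\]
These are degrees of products of nonnegative integral classes.
Apply \eqref{eq:closed}, \eqref{eq:open}, and Lemma \ref{lem:Dilworth} to each component and multiply the results. We obtain
\[
\ehr_M(t)=\int\prod_i(1-x_i)^{-t}\prod_l\frac1{1-\alpha_l},\qquad
\ehr^\circ_M(t)=\int\prod_i(1+x_i)^{t-r}\zeta_Q.
\]
The two Cauchy identities now give \eqref{eq:expansions}.

The lattice points of $Q$ are nonnegative with coordinate sum at most $r^2$.
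Thus $\zeta_Q$ has constant term $1$ and degree at most $r^2$, which proves (1).

For (2), we have $\sum a_\lambda\leq\ehr_M(r)\leq n^{r^2}$.
Let $j=d-|\lambda|\leq r^2$.
By \eqref{eq:open}, the degree of $\zeta_Q$ on an invariant subvariety is at most the number of lattice points of the corresponding face of $Q$, and so it is at most $n^{r^2}$.
Let $\omega$ be the class of the product of the standard permutohedra.
Then $\omega^j$ has degree at least $1$ on each $j$-dimensional invariant subvariety.
Using \eqref{eq:monotone} in the second step, we get
\[
b_\lambda\leq n^{r^2}\int s_\lambda(x)\,\omega^j\leq n^{r^2+2j}\int s_\lambda(x)(\alpha_1+\dots+\alpha_\kappa)^j\leq n^{r^2+3j}a_\lambda.
\]

For (3), consider
\[
\sum_{|\lambda|=d}a_\lambda s_{\lambda'}(y_1,\dots,y_d)=\int\prod_{i,j}(1+x_iy_j).
\]
This is a product over the components of $M$ of polynomials as in Theorem \ref{thm:inputs}(2).
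Its support is therefore M-convex.
Being symmetric, the support consists of the weak compositions whose decreasing rearrangement is dominated by a single partition, which we call $\pi'$.
Since all $a_\lambda$ are nonnegative, it follows that $a_\pi\geq1$ and that $\nu\trianglerighteq\pi$ whenever $|\nu|=d$ and $a_\nu\neq0$.
Now let $a_\lambda\neq0$ with $|\lambda|=d-j$.
A translate of $\prod_l\Delta_{E_l}$ lies in a dilate of $\Po_M$, and $\omega_{\Po_M}=s_1(x)$.
Hence $\int s_\lambda(x)s_1(x)^j>0$ by \eqref{eq:monotone}.
By Pieri's rule there is a partition $\nu\supseteq\lambda$ of $d$ with $a_\nu\neq0$, and then $\lambda^+\trianglerighteq\nu\trianglerighteq\pi$.

The right-hand side of (4) counts the interior lattice points of $t\Po_M+\prod_l\Delta_{E_l}$.
This polytope has dimension $d$ and contains a lattice translate of $t\Po_M$.
\end{proof}

\begin{example}
For the uniform matroid $U_{2,4}$ we have $\pi=(2,1)$ and
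\[
\ehr_{U_{2,4}}(t)=\tfrac13(2t^3+6t^2+7t+3)=(2s_{21}+3s_2+s_{11}+2s_1+1)(1^t).
\]
Here $b_\lambda=a_{\lambda'}$, in agreement with the identity $\ehr^\circ_{U_{2,4}}(t)=\ehr_{U_{2,4}}(t-2)$.
\end{example}

\begin{remark}
A partition with at most $r$ parts has all contents at least $1-r$.
So although Ehrhart positivity fails in general, \eqref{eq:expansions} shows that $\ehr_M(t+r-1)$ always has nonnegative coefficients.
\end{remark}

We now pass to generating functions, assuming $d>r^2$.
Interior lattice points have positive coordinates, so $\ehr_M^\circ(t)=0$ for $1\leq t<r$.
Also $b_\varnothing=0$, and reciprocity gives $A_{\lambda'}(z)=z^{|\lambda|+1}A_\lambda(1/z)$ for $\lambda\neq\varnothing$.
Proposition \ref{prop:expansions} therefore yields
\begin{align}
h(z)&=\sum_\lambda a_\lambda(1-z)^{d-|\lambda|}A_\lambda(z),\label{eq:left}\\
z^rh(z)&=\sum_{|\lambda|\geq d-r^2}b_\lambda(z-1)^{d-|\lambda|}A_\lambda(z),\label{eq:right}\\
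h(z)&\leq\sum_{|\lambda|=d}b_\lambda A_\lambda(z)\qquad\text{for }z\geq1.\label{eq:top}
\end{align}

\section{A comparison between real-rooted polynomials}\label{sec:comparison}

Let $W(z)$ be a positive multiple of $z^l\prod_j(1+\rho_jz)$ with all $\rho_j>0$, and let $z>0$.
Then $y\mapsto W(zy)/W(z)$ is the generating function of $l$ plus a sum of independent Bernoulli variables with parameters $\rho_jz/(1+\rho_jz)$.
We denote its mean and variance by $\mu_W(z)$ and $v_W(z)$.
They are the first two derivatives of $\log W$ with respect to $\log z$.
Estimating each factor gives
\begin{equation}\label{eq:decay}
|W(ze^{i\theta})|\leq W(z)\,e^{-v_W(z)\theta^2/5}\qquad(|\theta|\leq\pi).
\end{equation}
(In bounds on angles and in Fourier integrals, $\pi$ has its usual meaning.)

\subsection{Saturated polynomials}

\begin{definition}
A polynomial $p(t)$ is \defterm{saturated} of type $(l,q)$, where $l,q\geq0$, if it is a positive multiple of $\prod_{i=1}^e(t+k_i)$ and the set of values taken by the $k_i$ is $\{1-l,\dots,q\}$.
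For an integer $k$ with $-l\leq k\leq q+1$, the polynomial $(t+k)p$ is again saturated, and we call $W_{(t+k)p}/W_p$ a \defterm{multiplier}.
\end{definition}

Both $A_\lambda$ and $N_\lambda$ come from saturated polynomials.
Their real-rootedness is classical \cite{Brenti,Simion}, but we need the following quantitative form of the argument.

\begin{lemma}\label{lem:multiplier}
If $p$ is saturated of type $(l,q)$ and degree $e$, then $W_p$ is a positive multiple of $z^l\prod_{j=1}^{e-l-q}(1+\rho_jz)$ with all $\rho_j>0$.
Each multiplier $g=W_{(t+k)p}/W_p$ satisfies $g(1)=e+1$. Moreover, for $z>0$ and complex $|w|\leq1/4$,
\[
g(z)>0,\qquad 0\leq\frac{zg'(z)}{g(z)}\leq1,\qquad\left|\frac{g(ze^w)}{g(z)}-1\right|\leq2|w|.
\]
\end{lemma}

\begin{proof}
We use induction on $e$. Applying $k+z\frac{d}{dz}$ to $W_p/(1-z)^{e+1}$ gives
\begin{equation}\label{eq:multiplier}
g(z)=(1-z)\bigl(k+\mu_{W_p}(z)\bigr)+(e+1)z=(l+k)+(q+1-k)z+\sum_j\frac{(1+\rho_j)z}{1+\rho_jz}.
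\end{equation}
Thus $g$ is a nonzero nonnegative combination of the functions $1$, $z$, and $z/(1+\rho z)$.
Each of them satisfies the three displayed inequalities, and hence so does $g$.
Unless it is constant, $g$ maps the upper half-plane to itself.
So $gW_p$ has only real nonpositive zeros.
Its degree and its order of vanishing at $0$ are read off from \eqref{eq:multiplier}, as is $g(1)$.
\end{proof}

\subsection{Moving boxes}

The next lemma says that a term of our expansions can vary quickly relative to $N_\pi$ only where it is small.

\begin{lemma}\label{lem:comparison}
Let $\Lambda=Cr^3\log n$ with $C$ sufficiently large. Suppose that $a_\lambda\neq0$ and $n^{-r}\leq z\leq n^r$.
\begin{enumerate}
\item If $|\lambda|\geq d-r^2$, write $A_\lambda/N_\pi=e^{\Lambda-\delta_\lambda}$. Then $\delta_\lambda(z)>0$, the function $\delta_\lambda(ze^w)$ is analytic for $|w|\leq c$, and in that disk
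\[
|\delta_\lambda(ze^w)-\delta_\lambda(z)|\leq C|w|\,\delta_\lambda(z).
\]
\item If $z<1$, the same holds for every $\lambda$ with $(1-z)^{d-|\lambda|}A_\lambda/N_\pi$ in place of $A_\lambda/N_\pi$, and with the constants $c(1-z)$ and $C/(1-z)$.
\end{enumerate}
Furthermore, $|\log(A_\lambda(z)/N_\lambda(z))|\leq\Lambda$ and $|\mu_{A_\lambda}(z)-\mu_{N_\lambda}(z)|\leq r^2$.
\end{lemma}

\begin{proof}
Let $p=\prod_i\prod_{k=1}^{\lambda_i-i}(t+k)$.
Up to constants, $A_\lambda$ and $N_\lambda$ are each obtained from $W_p$ by the same number of multipliers, and this number is at most $r^2$.
Indeed, for $A_\lambda$ we insert the nonpositive contents in decreasing order, and for $N_\lambda$ we insert the missing factors in increasing order.
Moreover,
\[
\frac{A_\lambda(1)}{N_\lambda(1)}=\frac{\prod_i\lambda_i!}{\prod\mathrm{hook}(i,j)}\in[(2n)^{-r^2},1].
\]
By Lemma \ref{lem:multiplier}, the function $\log(A_\lambda/N_\lambda)$ is $O(r^3\log n)$ at $z$, and it changes by $O(r^2|w|)$ between $z$ and $ze^w$.
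The last sentence of the lemma follows as well.
In case (1), the same two estimates hold for $\log(N_\lambda/N_{\lambda^+})$.

Next we pass from $\pi$ to $\lambda^+$.
By Proposition \ref{prop:expansions}(3), this can be done by moves $\nu+e_j\to\nu+e_i$, where $\nu$ is a weak composition with $\nu_i>\nu_j$.
Let $U=W_{tp}$ with $p=\prod_k\binom{t+\nu_k}{\nu_k}$. Then
\[
N_{\nu+e_j}=(1-z)N_\nu+\frac{U}{\nu_j+1},
\]
and consequently
\[
\frac{N_{\nu+e_i}}{N_{\nu+e_j}}=1-\varepsilon,\qquad\varepsilon=\left(\frac1{\nu_j+1}-\frac1{\nu_i+1}\right)\frac{U}{N_{\nu+e_j}}.
\]
Both $\varepsilon$ and $1-\varepsilon$ are positive multiples of quotients of two multipliers.
So each changes by a factor $1+O(|w|)$ between $z$ and $ze^w$.
Use this fact for $\varepsilon$ when $\varepsilon(z)\leq1/2$, and for $1-\varepsilon$ otherwise.
In both cases $\phi=-\log(1-\varepsilon)$ satisfies
\begin{equation}\label{eq:move}
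\phi(z)>0,\qquad|\phi(ze^w)-\phi(z)|\leq C|w|\,\phi(z).
\end{equation}
For a large enough constant in $\Lambda$, the number $\delta_\lambda(z)$ is at least $r^2$ plus the sum of the $\phi(z)$ over all moves.
Summing \eqref{eq:move} proves (1).

For (2), we continue from $\lambda^+$ to $\lambda$ by deleting boxes from the first row. Each deletion contributes the factor
\[
\frac{(1-z)N_\nu}{N_{\nu+e_1}}=1-\varepsilon,\qquad\varepsilon=\frac{U}{(\nu_1+1)N_{\nu+e_1}}.
\]
Now $1-\varepsilon$ changes by a factor $1+O(|w|/(1-z))$, so \eqref{eq:move} holds with the modified constants.
\end{proof}

\subsection{A lower bound for the variance}

\begin{lemma}\label{lem:variance}
Let $z>0$, write $\mu=\mu_{N_\pi}$ and $v=v_{N_\pi}$, and set $u=\min\{\mu(z),\tail(\pi)-\mu(z)\}$.
If $u\geq Cr^6$, then $n^{-r}\leq z\leq n^r$ and $v(z)\geq cu/r^3$.
\end{lemma}

\begin{proof}
Put $b=\tail(\pi)$. Then $N_\pi=\prod_{j=1}^b(1+\rho_jz)$ is the $h^*$-polynomial of a product of simplices.
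Its linear coefficient $\sum\rho_j$ is at most $\prod(\pi_i+1)\leq n^r$.
The sum $\sum\rho_j^{-1}$ is at most the ratio of the first two nonzero interior counts $\prod\binom{t-1}{\pi_i}$, and this ratio is at most $n^r$.
Since $1\leq\mu(z)\leq z\sum\rho_j$ and $1\leq b-\mu(z)\leq z^{-1}\sum\rho_j^{-1}$, the bounds on $z$ follow.

Let $\Pi(y)=\prod_i(1+\pi_iy)$. The equation $z=1/\Pi(y)$ has a unique solution $y>-1/\pi_1$. Define
\[
\mu_0(z)=\frac1y-\frac d{\Pi(y)-1}.
\]

\emph{Step 1: if $|\log z|\geq1$, then $\mu(z)=\mu_0(z)+O(r^3)$.}
Pad $\pi$ with zeros to $r$ parts. For $p=\prod_i\binom{t+\pi_i}{\pi_i}$ we have
\[
\sum_{t\geq0}t^rp(t)z^t=z\sum_{t\geq0}\prod_i(t+\pi_i+1)\,p(t)z^t.
\]
Compute both numerators by $r$ applications of \eqref{eq:multiplier}, each of which changes the mean by at most $1$.
With $\tau=\mu(z)+dz/(1-z)$, we find
\[
\prod_{i=1}^r\bigl(\tau+O(r)\bigr)=z\prod_{i=1}^r\bigl(\tau+\pi_i+O(r)\bigr).
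\]
If $z<1$, then $\tau\geq u$. If $z>1$, then $\tau+\pi_1\leq-u$.
Let $u'=\min\{|\tau|,|\tau+\pi_1|\}\geq u$ and $F(\tau)=\sum_i\log(1+\pi_i/\tau)$.
Then $F(\tau)=-\log z+O(r^2/u')$.
In particular $|\log(1+\pi_1/\tau)|\geq1/(2r)$, which implies
\[
\frac{\pi_1}{\tau(\tau+\pi_1)}\geq\frac c{ru'}.
\]
So $|F'|\geq c/(ru')$ within distance $u'/2$ of $\tau$.
Since $F(1/y)=-\log z$, we conclude that $\tau=1/y+O(r^3)$. This is the claim.

\emph{Step 2: the derivative $v_0$ of $\mu_0$ with respect to $\log z$ is at least $c\min\{\mu_0,b-\mu_0\}/r^3$.}
Let $J=(\Pi(y)-1)/y=\int_0^1\Pi'(\xi y)\,d\xi$. Differentiating gives
\[
v_0=\frac{\Pi(y)}{\Pi'(y)}\cdot\frac1{y^2}\left(1-\frac{\Pi'(0)\Pi'(y)}{J^2}\right).
\]
The zeros of $\Pi'$ are real and interlace those of $\Pi$.
Hence $\Pi'$ is log-concave on $(-1/\pi_1,\infty)$, and $\ell=\log(\Pi'(y)/\Pi'(0))$ satisfies $|\ell|\geq|\log(1+\pi_2y)|$.
Log-concavity gives
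\[
J\geq\sqrt{\Pi'(0)\Pi'(y)}\;\frac{\sinh(\ell/2)}{\ell/2}.
\]
Together with $\Pi/\Pi'\geq(y+1/\pi_1)/r$, this shows that
\[
v_0\geq\frac cr\left(y+\frac1{\pi_1}\right)\min\{y^{-2},\pi_2^2\}.
\]
If $y\geq1/\pi_2$, the right-hand side is at least $c/(ry)\geq c\mu_0/r$.
Otherwise $|y|\leq1/\pi_2$, and it is at least $cb^2(y+1/\pi_1)/r^3$.
The inequality $\Pi(y)\geq(1+\pi_1y)(1+by)$ gives $\mu_0\geq\pi_1b/(d+\pi_1by)$, and so $b-\mu_0\leq b^2(y+1/\pi_1)$.
This completes Step 2.

Finally, a bounded change in $\log z$ changes each of $\mu$, $b-\mu$, and $v$ by a bounded factor.
Choose an interval of length $1$ that is disjoint from $(-1,1)$ and lies within distance $2$ of $\log z$.
By the two steps, $\mu$ increases by at least $cu/r^3-Cr^3$ across this interval.
The mean value theorem finishes the proof.
\end{proof}

\section{The $h^*$-vector is log-concave away from its ends}\label{sec:middle}

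If Theorem \ref{thm:main} or Theorem \ref{thm:logconcave} failed, there would be a sequence of counterexamples with
\begin{equation}\label{eq:regime}
n\to\infty,\qquad r=n^{o(1)}.
\end{equation}
For the rest of the paper we work along a sequence of loopless matroids satisfying \eqref{eq:regime}, and all assertions are made for sufficiently large $n$.
Note that $d\geq n-r>r^2$ and $\Lambda=n^{o(1)}$.

\begin{proposition}\label{prop:ratio}
Let $R=h/N_\pi$. There is $\eta=n^{-o(1)}$ such that the following hold for all $n^{-r}\leq z\leq n^r$.
\begin{enumerate}
\item We have $|\log R(z)|\leq C\Lambda$.
\item We have $|R(ze^w)|\leq CR(z)$ for all complex $|w|\leq\eta$.
\item If $v_{N_\pi}(z)\geq n^{\beta}$ for a fixed $\beta>0$, then $|h(ze^{i\theta})|\leq2n^{-10}h(z)$ for $\eta\leq|\theta|\leq\pi$.
\end{enumerate}
\end{proposition}

\begin{proof}
The upper bound in (1) follows from \eqref{eq:right}, Proposition \ref{prop:expansions}(2), and Lemma \ref{lem:comparison}.
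For the lower bound, keep only the term $\lambda=\pi$, using \eqref{eq:left} if $z\leq1$ and \eqref{eq:right} if $z\geq1$.

Fix $z$, and let $\Lambda_1$ be a large constant multiple of $\Lambda$.
Call a term of \eqref{eq:right} \emph{minor} if $\delta_\lambda(z)>\Lambda_1$.
The term $\pi$ is not minor.
For $|w|\leq c$, a minor term has $\operatorname{Re}\delta_\lambda(ze^w)\geq\Lambda_1/2$.
The coefficients $b_\lambda$ and the powers of $z$ and $z\pm1$ that occur contribute a factor of at most $e^{C\Lambda}$.
Hence, in all estimates below, the minor terms together contribute at most $n^{-10}\min\{R(z),A_\pi(z)/N_\pi(z)\}$ after division by $N_\pi$.
Every other term satisfies
\begin{equation}\label{eq:slow}
|\delta_\lambda(ze^w)-\delta_\lambda(z)|\leq1\qquad\text{for }|w|\leq\eta_0:=1/(C\Lambda_1).
\end{equation}
Let $c_1$ be a small absolute constant, and put $\eta=(c_1\eta_0)^2$. We prove (2) in three cases.

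\emph{Case 1: $z\geq1+c_1\eta_0$.}
All terms of \eqref{eq:right} are positive at $z$.
For $|w|\leq\eta$ and $j\leq r^2$, the factor $z^{-r}(z-1)^j$ changes by a bounded factor when $z$ is replaced by $ze^w$.
So (2) follows from \eqref{eq:slow}.

\emph{Case 2: $z\leq1-c_1\eta_0$.}
All terms of \eqref{eq:left} are positive at $z$.
Define its minor terms using Lemma \ref{lem:comparison}(2).
For $|w|\leq\eta$ they are again negligible, and the other terms of $R$ change in modulus by a factor of at most $e$.

\emph{Case 3: $|z-1|\leq c_1\eta_0$.}
Let $B_j$ be the sum of $b_\lambda A_\lambda/N_\pi$ over the non-minor $\lambda$ with $|\lambda|=d-j$.
Put $z_1=1+\eta_0/2$. By \eqref{eq:right}, \eqref{eq:top}, and \eqref{eq:slow},
\[
\sum_j(\eta_0/2)^jB_j(z_1)\leq z_1^rR(z_1)\leq CB_0(z).
\]
Using \eqref{eq:slow} again, we get $|B_j(ze^w)|\leq C(2/\eta_0)^jB_0(z)$ for $|w|\leq\eta_0$.
Substituting in \eqref{eq:right} gives, for $|w|\leq\eta$,
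\[
|(ze^w)^rR(ze^w)-B_0(ze^w)|\leq Cc_1B_0(z).
\]
For small $c_1$, this shows both $R(z)\geq cB_0(z)$ and $|R(ze^w)|\leq CB_0(z)$.

For (3), apply the triangle inequality to \eqref{eq:right} and use \eqref{eq:decay} for each $A_\lambda$.
If $\lambda$ is not minor, then $v_{A_\lambda}(z)=v_{N_\pi}(z)+O(\Lambda)$ by Lemma \ref{lem:comparison} and Cauchy's estimate.
Thus
\[
|h(ze^{i\theta})|\leq h(z)\left(n^{-10}+e^{C\Lambda-cn^\beta\eta^2}\right),
\]
and $n^\beta\eta^2=n^{\beta-o(1)}$ is much larger than $\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:logconcave}]
The term $\lambda$ of \eqref{eq:right} has positive leading coefficient and degree $d-\lambda_1+1$.
Every $\lambda$ that occurs has $\lambda_1\geq\pi_1-r^2$, and $\pi$ itself occurs. Hence
\begin{equation}\label{eq:degree}
|s-\tail(\pi)|\leq r^2.
\end{equation}
For each matroid in our sequence, take any $k$ with $n^\gamma\leq k\leq s-n^\gamma$, and choose $z$ so that $\mu_{N_\pi}(z)=k$.
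By Lemma \ref{lem:variance} we have $n^{-r}\leq z\leq n^r$, and $v=v_{N_\pi}(z)$ satisfies $n^{\gamma-o(1)}\leq v\leq n$. Put
\[
\psi(\theta)=e^{-ik\theta}\frac{h(ze^{i\theta})}{h(z)}=e^{-ik\theta}\frac{N_\pi(ze^{i\theta})}{N_\pi(z)}\cdot\frac{R(ze^{i\theta})}{R(z)}.
\]
By Proposition \ref{prop:ratio}(2) and the Schwarz lemma, the last factor is $1+O(|\theta|/\eta)$ for $|\theta|\leq\eta$.
Since $\eta\sqrt v\to\infty$, the central limit theorem for Bernoulli sums gives $\psi(\xi/\sqrt v)\to e^{-\xi^2/2}$ for every real $\xi$.
Moreover, \eqref{eq:decay} and Proposition \ref{prop:ratio} give
\[
|\psi(\theta)|\leq Ce^{-v\theta^2/5}\quad(|\theta|\leq\eta),\qquad|\psi(\theta)|\leq2n^{-10}\quad(\eta\leq|\theta|\leq\pi).
\]
Let $p_j=h_jz^j/h(z)$. By Fourier inversion and dominated convergence,
\begin{align*}
v^2(p_k^2-p_{k-1}p_{k+1})&=\frac{v^2}{4\pi^2}\iint_{[-\pi,\pi]^2}\psi(\theta)\psi(\theta')\bigl(1-\cos(\theta-\theta')\bigr)\,d\theta\,d\theta'\\
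&\longrightarrow\frac1{4\pi^2}\iint_{\R^2}e^{-(\xi^2+\xi'^2)/2}\,\frac{(\xi-\xi')^2}2\,d\xi\,d\xi'>0.
\end{align*}
So $h_k^2>h_{k-1}h_{k+1}$ for large $n$, and no sequence of counterexamples exists.
\end{proof}

\section{Matroids of small rank have unimodal $h^*$-vectors}\label{sec:ends}

It remains to control the first and last $K=\lceil n^{1/20}\rceil$ coefficients.
In rank one $h=1$, so we assume $r\geq2$.
Let $A$ be a largest parallel class of $M$, and put $m=|A|$ and $D=n-m$.
The behavior of the last coefficients depends on $D$, since the peak approaches the index $s$ as $D$ decreases toward $\sqrt n$.

\subsection{Monotonicity at the ends}

\begin{lemma}\label{lem:first}
We have $s\geq D/(2r^2)-1$. If $D>n^{1/4}$, then $h_0<h_1<\dots<h_K$.
\end{lemma}

\begin{proof}
There are at least $nD/2$ independent pairs, and each extends to a basis using $r-2$ elements of one fixed basis.
So some independent set $I$ of size $r-2$ lies in at least $nD/r^2$ bases.

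The parallel classes of the rank-two matroid $M/I$ can be split into two groups so that at least half of its bases meet both groups.
Each group then has at least $D/(2r^2)$ elements.
Thus $\Po_M$ contains a product of two unimodular simplices, each of dimension at least $D/(2r^2)-1$.
The $h^*$-polynomial of such a product has degree equal to the smaller dimension, and monotonicity gives the first claim.

Adding a basis containing $I$ to a lattice point of $k\Po_M$ gives a lattice point of $(k+1)\Po_M$.
Each point has at most $r(k+1)$ nonzero coordinates, so it arises at most $r^2(k+1)^2$ times.
For $k<K$ and $D>n^{1/4}$ we obtain
\[
\frac{\ehr_M(k+1)}{\ehr_M(k)}\geq\frac{nD}{r^4K^2}\geq n^{1.1}.
\]
Therefore $h_k=\sum_{i\leq k}(-1)^i\binom{d+1}i\ehr_M(k-i)=(1+o(1))\ehr_M(k)$, uniformly for $k\leq K$.
The second claim follows.
\end{proof}

\begin{lemma}\label{lem:last}
If $D>n^{0.55}$, then $h_k\geq h_{k+1}$ for all $k\geq s-K$.
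\end{lemma}

\begin{proof}
Let $b_\lambda\neq0$, and put $b=\tail(\lambda)$, so that $b\leq\tail(\pi)$.
By MacMahon's theorem, $N_\lambda$ counts the words of content $\lambda$ by descents. Hence
\[
\mu_{N_\lambda}(1)=\frac1{|\lambda|}\sum_{i<j}\lambda_i\lambda_j\leq b-\frac{b^2}{2n}.
\]
Let $Z=r^2+1$. In the notation of Section \ref{sec:comparison},
\[
b-\mu_{N_\lambda}(Z)=\sum_j\frac1{1+\rho_jZ}\geq\frac{b-\mu_{N_\lambda}(1)}Z.
\]
The function $b-b^2/(2nZ)$ increases on $[0,n]$. So Lemma \ref{lem:comparison}, \eqref{eq:degree}, and Lemma \ref{lem:first} give
\[
\mu_{A_\lambda}(Z)\leq\tail(\pi)-\frac{\tail(\pi)^2}{2nZ}+r^2\leq s-n^{1/10-o(1)}.
\]
A Bernoulli sum is unimodal, and its modes lie within $1$ of its mean \cite{Darroch}.
Thus the coefficients $A_{\lambda,l}$ of $A_\lambda$ satisfy $ZA_{\lambda,l+1}\leq A_{\lambda,l}$ for all $l\geq s-2K$.

Let $j=d-|\lambda|\leq r^2$ and $k\geq s-K$. The coefficient of $z^{k+r+1}$ in $(z-1)^{j+1}A_\lambda$ is
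\[
\sum_{i\geq0}(-1)^i\binom{j+1}iA_{\lambda,k+r-j+i}.
\]
The terms alternate in sign and weakly decrease in absolute value, so this sum is nonnegative.
Multiplying \eqref{eq:right} by $z-1$ now gives $h_k-h_{k+1}\geq0$.
\end{proof}

\subsection{Matroids with a dominant parallel class}

Suppose that $D\leq n^{0.55}$.
The contraction $M/A$ is loopless of rank $r-1$ on a set $E'$ of size $D$.
Let $P_0$ be its polytope, $d_0$ its dimension, and $(h^0_k)$ its $h^*$-vector, so that $D-r\leq d_0<D$.
The dilate $tP_0$ has no interior lattice point for $t<D/r$. Hence
\begin{equation}\label{eq:codegree}
h_k^0\neq0\quad\Longrightarrow\quad d_0-k\geq D/r-1.
\end{equation}
We shall trap $\Po_M$ between polytopes whose $h^*$-vectors are explicit in terms of $P_0$.
The inner polytope is the face $P^-=\Delta_A\times P_0$.

Let $S_1,\dots,S_p$ be the components of $M/A$, where $p<r$.
A basis of $M$ that avoids $A$ consists of a basis of $M/A$ and one more element.
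So its indicator vector lies in some $P_0+\Delta_{S_l}$.
By Lemma \ref{lem:Dilworth}, there are lattice vectors $g_l$ with $\Delta_{S_l}\subseteq g_l+rP_0$.
Therefore $\Po_M$ is contained in the convex hull $P^+$ of the polytopes $e_a+P_0$ for $a\in A$ and $g_l+(r+1)P_0$ for $l\leq p$.

The coordinates in $A$, together with the functions $y\mapsto y(S_l)-\rk_{M/A}(S_l)$, map $P^+$ onto a standard simplex with $m+p$ vertices.
Consider a lattice point of a dilate of that simplex whose two groups of coordinates have sums $a$ and $b$.
The fiber over it is a lattice translate of $(a+(r+1)b)P_0$.
So the interior Ehrhart series of $P^+$ is
\[
\sum_{a,b\geq1}\binom{a-1}{m-1}\binom{b-1}{p-1}y^{a+b}\sum_kh^0_k\binom{a+(r+1)b+k-1}{d_0}.
\]
Write $(1-y)^{d_0}\binom N{d_0}=[u^{d_0}]\,q^N$ with $q=1+(1-y)u$, and sum over $a$ and $b$. Reciprocity gives
\begin{equation}\label{eq:Cayley}
y^{d_0}h^*_{P^+}(1/y)=\sum_kh_k^0\,[u^{d_0}]\,\frac{q^{m+k-1}}{(1-yu)^m}\,\Xi,\qquad
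\Xi=\left(\frac{q^{r+1}}{1-yu(1+q+\dots+q^r)}\right)^p.
\end{equation}
The same formula with $\Xi=1$ holds for $P^-$. Expanding $q=(1-yu)+u$ shows that
\begin{equation}\label{eq:base}
[u^ey^j]\,\frac{q^{m+k-1}}{(1-yu)^m}=\binom{m+k-1}{e-j}\binom{e-k}j.
\end{equation}
In particular,
\begin{equation}\label{eq:product}
[z^{d_0-j}]\,h^*_{P^-}=\sum_kh_k^0G_{k,j},\qquad G_{k,j}=\binom{m+k-1}{d_0-j}\binom{d_0-k}j.
\end{equation}
Since $P^-\subseteq\Po_M\subseteq P^+$, monotonicity gives $s=d_0$.

\begin{lemma}\label{lem:Poisson}
If $n^{1/4}<D\leq n^{0.55}$, then $h_k^2>h_{k-1}h_{k+1}$ for $s-K\leq k<s$.
\end{lemma}

\begin{proof}
Throughout, $0\leq j\leq K+1$ and $k$ satisfies the inequality in \eqref{eq:codegree}.
Both $D/m$ and $rK/D$ are at most $D^{-1/2}$, and
\begin{equation}\label{eq:Gratio}
\frac{G_{k,j+1}}{G_{k,j}}=\frac{(d_0-j)(d_0-k-j)}{(j+1)(m+k-d_0+j)}\geq\frac{cD^2}{rKm}.
\end{equation}

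We first show that the factor $\Xi$ has little effect.
When $|y|\leq1$ and $|u|\leq1/(8r^2)$, we have $|\Xi|\leq2$.
So the coefficient of $u^iy^l$ in $\Xi$ has modulus at most $2(8r^2)^i$. It vanishes for $l>i$, and the constant term is $1$.
Expanding $(1+y)^N(1+y)^{-i}$ shows that $\bigl|\binom{N-i}j\bigr|\leq2^i\binom Nj$ for $j\leq N/3$.
By \eqref{eq:base} and \eqref{eq:Gratio}, the term $u^iy^l$ of $\Xi$ therefore contributes at most
\[
2(8r^2)^i(4D/m)^iG_{k,j-l}\leq2\bigl(Cr^2D^{-1/2}\bigr)^iG_{k,j}
\]
in modulus to the coefficient of $h_k^0y^j$ in \eqref{eq:Cayley}.
Summing over $i\geq1$ and $l\leq i$, and using monotonicity, we get
\begin{equation}\label{eq:trap}
h_{s-j}=\bigl(1+O(n^{o(1)}D^{-1/2})\bigr)\sum_kh_k^0G_{k,j}.
\end{equation}

Next we show that this sum is concentrated.
The matroids $M/A$ satisfy \eqref{eq:regime}, so Proposition \ref{prop:ratio}(1) applies to them.
Together with Hoeffding's bound for Bernoulli sums, it gives a number $k_0\in[0,D]$ such that
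\[
\sum_kh_k^0e^{(k-k_0)w}\leq\exp\bigl(n^{o(1)}+Dw^2/8\bigr)\sum_kh_k^0\qquad(-1\leq w\leq1).
\]
Take $w=(k-k_0)/D$, and let $k_1$ be an index that maximizes $h^0_k$.
We find that $|k_1-k_0|\leq n^{o(1)}\sqrt D$, and then that
\[
h_k^0\leq h^0_{k_1}\exp\bigl(n^{o(1)}-(k-k_1)^2/(4D)\bigr).
\]
On the other hand, $G_{k+1,j}/G_{k,j}=1+O(D/m+rK/D)=1+O(D^{-1/2})$.
So all but a fraction $n^{-10}$ of the sum in \eqref{eq:trap} comes from indices with $|k-k_1|\leq n^{o(1)}\sqrt D$.
Averaging \eqref{eq:Gratio} yields
\[
\frac{h_{s-j-1}}{h_{s-j}}=\frac{d_0(d_0-k_1)}{m}\cdot\frac{1+O(n^{-1/8+o(1)})}{j+1}\qquad(0\leq j\leq K).
\]
The relative error is $o(1/K)$, so these ratios strictly decrease with $j$.
\end{proof}

When $D$ is very small, a different outer polytope controls the whole $h^*$-vector.

\begin{lemma}\label{lem:increasing}
If $D\leq n^{1/4}$, then $h_0<h_1<\dots<h_s$.
\end{lemma}

\begin{proof}
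Write $\ehr_{P_0}(t)=\sum_if_i\binom ti$. Then $f_i=\sum_kh^0_k\binom{d_0-k}{d_0-i}$, so $0<f_{i-1}\leq Df_i$ for $1\leq i\leq d_0$.
By \eqref{eq:product} and monotonicity,
\begin{equation}\label{eq:lower}
h_l\geq f_l\binom{m-1}l.
\end{equation}

Let $P'$ be the convex hull of $P^-$ and $P_0+\Delta_{E'}$. It contains $\Po_M$ and has dimension $n-1$.
For the matroid $M/A$ on $X_{E'}$, put $e=e(\lambda)=D-1-|\lambda|$ and $a'_\lambda=\int s_\lambda(x)\alpha^e\geq0$.
By \eqref{eq:closed}, the polytope $tP_0+b\Delta_{E'}$ has $\sum_\lambda a'_\lambda s_\lambda(1^t)\binom{b+e}e$ lattice points. Therefore
\[
\ehr_{P'}(t)=\sum_\lambda a'_\lambda s_\lambda(1^t)\sum_{b=0}^t\binom{t-b+m-1}{m-1}\binom{b+e}e=\sum_\lambda a'_\lambda s_\lambda(1^t)\binom{t+m+e}{m+e}.
\]
Counting tableaux by their sets of entries gives $s_\lambda(1^t)=\sum_if_{\lambda,i}\binom ti$ with $f_{\lambda,i}\geq0$.
The case $b=0$ shows that $\sum_\lambda a'_\lambda f_{\lambda,i}=f_i$.
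Since $\binom ti\binom{t+N}N=\binom{N+i}i\binom{t+N}{N+i}$, we obtain
\[
h^*_{P'}(z)=\sum_{\lambda,i}a'_\lambda f_{\lambda,i}\binom{m+e+i}iz^i(1-z)^{|\lambda|-i}.
\]
Here $m+e+i<n$. For $l<d_0$, monotonicity and $D^3=o(n)$ give
\[
h_l\leq\sum_{i\leq l}f_i\binom niD^{l-i}\leq2f_l\binom nl.
\]
By \eqref{eq:lower}, we have $h_{l+1}\geq\frac n{2D^2}f_l\binom nl$, which is larger.
\end{proof}

We now assemble the pieces.

\begin{proof}[Proof of Theorem \ref{thm:main}]
It suffices to show that, along any sequence satisfying \eqref{eq:regime}, the $h^*$-vector is eventually unimodal.
If $D\leq n^{1/4}$, this is Lemma \ref{lem:increasing}.

Suppose that $D>n^{1/4}$.
The $h^*$-vector increases up to index $K$ by Lemma \ref{lem:first}.
It is positive and strictly log-concave at every index from $K$ to $s-K$, by Theorem \ref{thm:logconcave} with $\gamma=1/20$.
From index $s-K$ onward, it either remains strictly log-concave (Lemma \ref{lem:Poisson}) or weakly decreases (Lemma \ref{lem:last}).
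In both cases it never increases after its first decrease, and so it is unimodal.
\end{proof}

\end{document}
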